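\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{Boundary holonomy and a conjecture of Schroeder and Strake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact manifold with nonnegative Ricci curvature and mean convex
boundary whose curvature vanishes on one boundary component. We show that it is
flat if and only if those loops in this component which are contractible in the
manifold have trivial affine holonomy. In particular, simple connectivity in the
theorem of Hang and Wang can be replaced by incompressibility. If the component
has finite fundamental group, a single invariant vector suffices. Under
nonnegative scalar curvature a single invariant spinor suffices, provided that
the universal cover is spin.
\end{abstract}
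\subjclass{53C24, 53C21, 53C27}
\keywords{rigidity, mean convex boundary, holonomy, Reilly's formula, parallel spinor}
\maketitle

In \cite[Theorem 1]{HW}, Hang and Wang established the following rigidity result.

\begin{quotation}
A compact connected Riemannian manifold with nonnegative Ricci curvature is flat,
provided that its boundary is nonempty and mean convex, all boundary components
are simply connected, and the sectional curvature is zero at every boundary point.
\end{quotation}

This settled the simply connected case of a conjecture of Schroeder and Strake
\cite{SS}, after partial results of Xia \cite{X}. In the other case of the
conjecture the boundary is convex, of even dimension, and strictly convex at one
point. For spin manifolds, Raulot \cite[Corollary 4]{Ra} replaced the Ricci
curvature by the scalar curvature, still assuming simple connectivity. The
related theorems of Miao and Wang \cite{MW} and of Cecchini, Hirsch and Zeidler
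\cite{CHZ} start from an isometric immersion or a spinor field defined on the
boundary itself. Such data need not exist when the boundary has holonomy. We
find the exact condition that takes the place of simple connectivity, first in
the theorem of Hang and Wang and then in that of Raulot.

Let $M$ have dimension $n\geq2$, and let $\Sigma$ be a component of $\partial M$
at whose points the curvature tensor of $M$ vanishes. The bundle $TM|_{\Sigma}$ is
flat, so its pullback to the universal cover $\widetilde{\Sigma}$ has a parallel
orthonormal frame $e_1,\dots,e_n$. Since the connection has no torsion, the
$1$-forms $\langle e_i,\cdot\rangle$ on $\widetilde{\Sigma}$ are closed. Their
primitives form an isometric immersion
\[
\phi:\widetilde{\Sigma}\rightarrow\R^n
\]
with the same second fundamental form as $\Sigma$. A deck transformation $\gamma$
acts on the frame by an orthogonal matrix, and $\phi\circ\gamma=\rho(\gamma)\circ\phi$
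for a rigid motion $\rho(\gamma)$ with this linear part. We call
$\rho:\pi_1(\Sigma)\rightarrow\operatorname{Isom}(\R^n)$ the \emph{affine holonomy}
of $\Sigma$. Put
\[
K=\ker\left(\pi_1(\Sigma)\rightarrow\pi_1(M)\right).
\]
The motions in $\rho(K)$ preserve orientation. We say that $\Sigma$ is
\emph{incompressible} if $K$ is trivial.

\begin{theorem}\label{main}
Let $M$ be a smooth compact connected Riemannian manifold with nonnegative Ricci
curvature and mean convex boundary. Suppose that the sectional curvature of $M$
vanishes on some component $\Sigma$ of $\partial M$. Then $M$ is flat if and only
if $\rho(K)$ is trivial. In particular, $M$ is flat if $\Sigma$ is incompressible.
\end{theorem}

The condition on $\rho(K)$ is not automatic. Take a nonflat disc of nonnegative
curvature which is a flat cone or a flat cylinder near its boundary, and multiply
it by a flat torus. Then $\rho(K)$ consists of rotations in the first case and of
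translations in the second. Thus both parts of the affine holonomy matter.

Theorem \ref{main} contains both cases of the conjecture. Indeed, in the second
case the component $\Sigma$ containing the strictly convex point has nonnegative
sectional curvature, positive at that point. So $\widetilde{\Sigma}$ is compact by
the splitting theorem \cite{CG}, and $\phi$ embeds it as the boundary of a convex
body by Sacksteder's theorem \cite{S}. A homeomorphism of an even dimensional
sphere without fixed points reverses orientation, hence $K$ is trivial. (This case
can also be deduced from \cite{HW} by passing to the orientation cover.)

Often much less than the triviality of $\rho(K)$ has to be checked. When
$\pi_1(\Sigma)$ is finite, we place the origin at a fixed point of $\rho$, so that
$\rho(K)\subset SO(n)$.

\begin{theorem}\label{one}
Under the hypotheses of Theorem \ref{main}, $M$ is flat in each of the following cases.
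\begin{itemize}
\item[(a)] There is a $\rho(K)$-invariant linear function $\ell$ on $\R^n$ such that
$\ell\circ\phi$ is bounded and nonconstant.
\item[(b)] $\pi_1(\Sigma)$ is finite and $\rho(K)$ fixes a nonzero vector.
\item[(c)] $\pi_1(\Sigma)$ is finite, $\phi$ is an embedding, and $\rho(K)$ does not act
freely on the unit sphere.
\end{itemize}
Consequently, if $n$ is odd and $\pi_1(\Sigma)$ is finite, then $M$ is flat whenever
$K$ is cyclic, or $K$ has odd order, or $\phi$ is an embedding.
\end{theorem}

We now set up the notation for the proofs. The connection of $M$ is $D$, its
curvature tensor is $Rm$, and $\widetilde{M}$ is its universal cover. Intrinsic
operators on the boundary carry the subscript $\Sigma$. With $\nu$ the outward unit
normal, let $AX=D_X\nu$, $h(X,Y)=\langle AX,Y\rangle$ and $H=\operatorname{tr}A$.
Mean convexity means $H\geq0$. Writing $u_\nu=\partial u/\partial\nu$, Reilly's
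formula \cite{Re} reads
\begin{multline}\label{reilly}
\int_M\left((\Delta u)^2-|D^2u|^2-Rc(\nabla u,\nabla u)\right)d\mu\\
=\int_{\partial M}\left(2u_\nu\Delta_\Sigma u+Hu_\nu^2+h(\nabla_\Sigma u,\nabla_\Sigma u)\right)dS.
\end{multline}

The necessity of the condition in Theorem \ref{main} is immediate. If $M$ is flat,
the parallel frame and the map $\phi$ are pulled back from a developing map
$\widetilde{M}\rightarrow\R^n$. They are therefore invariant under $K$, and $\rho(K)$
is trivial.

For the remaining assertions we use a theorem of Kasue \cite[Theorem B]{K}, see
also Ichida \cite{I}: a complete connected manifold with $Rc\geq0$, whose boundary
is mean convex, disconnected and has a compact component $\Sigma$, is isometric to
$\Sigma\times[0,a]$. Let $M'$ be the cover of $M$ corresponding to the image of
$\pi_1(\Sigma)$. Then $\Sigma$ lifts diffeomorphically to a component of $\partial M'$.
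If $\partial M'$ is disconnected, then $M'=\Sigma\times[0,a]$. In this case $\Sigma$
is totally geodesic, hence flat by the Gauss equation, and $M$ is flat. If
$\partial M'$ is connected, it is the whole preimage of $\partial M$, so the cover
has one sheet. In proving Theorems \ref{main} and \ref{one} we may thus assume
\begin{equation}\label{onto}
\partial M=\Sigma,\qquad\pi_1(M)=\pi_1(\Sigma)/K,\qquad
\partial\widetilde{M}=\widetilde{\Sigma}/K.
\end{equation}

Let $E\subset\R^n$ be the space of vectors $e$ for which the function
$\langle\cdot,e\rangle$ is invariant under $\rho(K)$. For $e\in E$ the function
$\langle\phi,e\rangle$ descends to $\partial\widetilde{M}$. The main step is to
extend it.

\begin{proposition}\label{ext}
Assume the hypotheses of Theorem \ref{main} and \eqref{onto}. For every $e\in E$
there is a smooth function $u$ on $\widetilde{M}$ with $D^2u=0$ and
$u=\langle\phi,e\rangle$ on $\partial\widetilde{M}$.
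\end{proposition}

Applying Reilly's formula to a harmonic extension of $\phi$ is the idea of Ros
\cite{Ro} that was used in \cite{HW}. There the last term of \eqref{reilly} is
handled by summing over all coordinates. Here only the coordinates in $E$ are
available, and they are multivalued on $M$. We extend them equivariantly and remove
that term by a divergence identity. For a single-valued coordinate, this amounts to
the equality case of the inequality in \cite[Theorem 2.1]{MW}.

\begin{proof}
Let $\rho_0$ denote the linear part of $\rho$. For $\kappa\in K$,
$\gamma\in\pi_1(\Sigma)$, $e\in E$ and $x=\rho(\gamma)y$ we have
\[
\langle\rho(\kappa)x-x,\rho_0(\gamma)e\rangle
=\langle\rho(\gamma^{-1}\kappa\gamma)y-y,e\rangle=0,
\]
because $K$ is normal. So $E$ is invariant under $\rho_0$, and the orthogonal
projection $P:\R^n\rightarrow E$ carries $\rho$ to an action on $E$ by affine
isometries. The group $K$ acts trivially on $E$. By \eqref{onto} we obtain an
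action of $\pi_1(M)$ on $E$, and $P\phi:\partial\widetilde{M}\rightarrow E$ is
equivariant.

Equivariant maps $\widetilde{M}\rightarrow E$ are the sections of a flat affine
bundle over $M$. A partition of unity therefore extends $P\phi$ to a smooth
equivariant map $F_0$. Now $\Delta F_0$ is a section of the associated flat
Euclidean vector bundle, whose Dirichlet Laplacian is invertible. Solving
$\Delta U=-\Delta F_0$ with $U|_\Sigma=0$, we obtain an equivariant map $F=F_0+U$ with
\[
\Delta F=0\ \text{ in }\widetilde{M},\qquad F=P\phi\ \text{ on }\partial\widetilde{M}.
\]

Let $v_\alpha$ be an orthonormal basis of $E$ and put
$u^\alpha=\langle F,v_\alpha\rangle$. Using the frame $e_i$, we regard $v_\alpha$ as a
parallel field along the boundary and write $v_\alpha=T_\alpha+a_\alpha\nu$ with
$T_\alpha$ tangential. Then $T_\alpha=\nabla_\Sigma u^\alpha$. The tangential and
normal parts of $D_Xv_\alpha=0$ give
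\[
(D_\Sigma)_XT_\alpha=-a_\alpha AX,\qquad Xa_\alpha=h(X,T_\alpha).
\]
Hence
\begin{equation}\label{div}
\Delta_\Sigma u^\alpha=-Ha_\alpha,\qquad
\operatorname{div}_\Sigma(a_\alpha T_\alpha)=h(T_\alpha,T_\alpha)-Ha_\alpha^2.
\end{equation}
A deck transformation changes $(du^\alpha)$ and $(a_\alpha)$ by the same constant
orthogonal matrix. Therefore the vector fields
\[
\sum_\alpha D_{\nabla u^\alpha}\nabla u^\alpha,\qquad
\sum_\alpha u^\alpha_\nu T_\alpha,\qquad\sum_\alpha a_\alpha T_\alpha
\]
descend, the first to $M$ and the other two to $\Sigma$. The first two are the ones
whose divergences are integrated in the proof of \eqref{reilly}. So \eqref{reilly},
summed over $\alpha$, is valid on the compact manifold $M$. The third field and
\eqref{div} give
\[
\int_\Sigma\sum_\alpha h(T_\alpha,T_\alpha)\,dS=\int_\Sigma\sum_\alpha Ha_\alpha^2\,dS.
\]
Combining these facts, we find
\[
\int_M\sum_\alpha\left(|D^2u^\alpha|^2+Rc(\nabla u^\alpha,\nabla u^\alpha)\right)d\mu
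+\int_\Sigma H\sum_\alpha\left(u^\alpha_\nu-a_\alpha\right)^2dS=0.
\]
All terms are nonnegative, so $D^2F=0$. Take $u=\langle F,e\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\rho(K)$ is trivial, then $E=\R^n$, and all coordinates of $\phi$ extend to
functions on $\widetilde{M}$ with parallel gradients. At a boundary point the
tangential parts of these gradients span the tangent space of the boundary. So the
gradients span a subspace of dimension at least $n-1$ at every point. Each
endomorphism $Rm(X,Y)$ annihilates this subspace and is skew-symmetric, hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
(a) Let $u$ be the extension of $\ell\circ\phi$ given by Proposition \ref{ext}. Then
$V=\nabla u$ is parallel and nonzero. Every point of $\widetilde{M}$ lies within a
fixed distance of the boundary, so $u$ is bounded. Since $u$ grows linearly along the
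integral curves of $V$, each of them reaches $\partial\widetilde{M}$ in finite time.
On the other hand $Rm(V,\cdot)=0$ and $DV=0$, so the second Bianchi identity gives
\[
(D_VRm)(X,Y)=-(D_XRm)(Y,V)-(D_YRm)(V,X)=0.
\]
Thus $|Rm|$ is constant along these curves. It vanishes at their endpoints, so $M$ is flat.

(b) If $e\neq0$ is fixed by $\rho(K)$, put $\ell=\langle\cdot,e\rangle$. The function
$\ell\circ\phi$ is bounded because $\widetilde{\Sigma}$ is closed. It is nonconstant
because a closed $(n-1)$-manifold cannot be immersed in a hyperplane. Now (a) applies.

(c) Write $\phi(\widetilde{\Sigma})=\partial\Omega$ with $\Omega$ a bounded domain.
As $\phi$ is injective, $\rho$ is faithful and acts freely on $\partial\Omega$. At a
point of $\partial\Omega$ farthest from the origin, the mean curvature with respect to
the outward normal of $\Omega$ is positive. Since $H\geq0$, this normal is $\nu$. By
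assumption a nontrivial element of $\rho(K)$ fixes a closed ray from the origin
pointwise. The ray is unbounded and misses $\partial\Omega$, so $0\notin\overline{\Omega}$.

By \eqref{onto}, $\widetilde{M}$ is compact, and $\phi$ identifies its boundary with
$\partial\Omega/\rho(K)$. Form the complete Riemannian orbifold
\[
Y=\widetilde{M}\cup\left((\R^n\setminus\Omega)/\rho(K)\right).
\]
The two sides of the seam have the same induced metric, second fundamental form and
curvature there. Hence the metric of $Y$ is piecewise smooth and $C^2$ in Fermi
coordinates, and it has $Rc\geq0$. Let $o\in Y$ be the image of the origin. By the
Bishop--Gromov inequality for orbifolds \cite{Bo}, the ratio
$r^{-n}\operatorname{vol}B(o,r)$ is nonincreasing, and it is constant only if $Y$ is
flat. Its proof uses only Jacobi fields, so it applies to this metric. For small $r$
the ratio equals $\omega_n/|K|$, where $\omega_n$ is the volume of the unit ball. It
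tends to the same value as $r\rightarrow\infty$, since $Y$ agrees with $\R^n/\rho(K)$
outside a compact set. So $Y$ is flat.

Finally let $n$ be odd. Every element of $SO(n)$ then fixes a nonzero vector. So does
every subgroup of odd order, because its nontrivial irreducible real representations
have even dimension. Thus (b) applies if $K$ is cyclic or has odd order. If $\phi$ is
an embedding, then (b) applies when $\rho(K)$ is trivial, and (c) applies otherwise.
\end{proof}

We turn to the scalar curvature $R$. Let $\widehat{\Sigma}=\widetilde{\Sigma}/K$ be a
component of the preimage of $\Sigma$ in $\widetilde{M}$. If $\widetilde{M}$ is spin,
its spinor bundle is flat along $\widehat{\Sigma}$. The parallel sections along
$\widehat{\Sigma}$ correspond to the spinors fixed by the holonomy of $K$.

\begin{theorem}\label{scal}
Let $M$ be a smooth compact connected Riemannian manifold with nonnegative scalar
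curvature and mean convex boundary. Suppose that the sectional curvature of $M$
vanishes on some component $\Sigma$ of $\partial M$. Then $M$ is flat if and only if
$\widetilde{M}$ is spin and its spinor bundle has a nonzero parallel section along
$\widehat{\Sigma}$. In particular, $M$ is flat if $\widetilde{M}$ is spin and $\Sigma$
is incompressible.
\end{theorem}

Unlike in \cite[Corollary 4]{Ra}, $M$ itself need not be spin, and only one boundary
component enters, which may have infinite fundamental group. The boundary condition
below is the one used in \cite{Ra}; a version for general Dirac bundles over compact
manifolds is given in \cite{CHZ}. We apply the argument to a twisted bundle over a
possibly noncompact cover. The last step is an instance of unique continuation for
Einstein metrics, cf.\ \cite{AH}, for which we give a direct proof.

\begin{proof}
If $M$ is flat, $\widetilde{M}$ has a parallel frame, and the condition holds. For the
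converse we may pass to the orientation cover and assume that $M$ is oriented. Let
$\Lambda\subset\pi_1(M)$ be the stabilizer of $\widehat{\Sigma}$ and put
$M'=\widetilde{M}/\Lambda$. Then $M'$ is complete, and $\Sigma=\widehat{\Sigma}/\Lambda$
is a compact component of $\partial M'$.

Each element of $\Lambda$ has two lifts to the spinor bundle $S$ of $\widetilde{M}$,
differing by a sign. The lifts act unitarily on the finite dimensional space
$\mathcal{P}\neq0$ of parallel sections of $S|_{\widehat{\Sigma}}$. The signs cancel on
$\operatorname{Hom}(\mathcal{P},S)$, so this bundle descends to a bundle $\mathcal{S}$
over $M'$. Locally $\mathcal{S}$ is a direct sum of copies of the spinor bundle. The
evaluation map $p\mapsto p(x)$, $x\in\widehat{\Sigma}$, is invariant, and defines a
nonzero parallel section $\psi_0$ of $\mathcal{S}|_\Sigma$. Extend $\psi_0$ to a smooth
compactly supported section which vanishes on $\partial M'\setminus\Sigma$.

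Let $\mathcal{D}$ be the Dirac operator of $\mathcal{S}$. For compactly supported
$\psi$, the Lichnerowicz formula gives
\[
\int_{M'}|\mathcal{D}\psi|^2d\mu=\int_{M'}\left(|D\psi|^2+\frac{R}{4}|\psi|^2\right)d\mu
+\int_{\partial M'}\langle B\psi,\psi\rangle\,dS.
\]
Here $B=-\sum_a\nu\cdot\tau_a\cdot D_{\tau_a}$, where $\tau_a$ is an orthonormal frame of
$\partial M'$. The operator $B$ is formally self-adjoint, $B\psi_0=0$, and $B-H/2$
anticommutes with Clifford multiplication by $\nu$. Let
$P_\pm=\frac12(1\pm\sqrt{-1}\,\nu\cdot)$. If $\chi$ has compact support and satisfies
$P_+\chi=0$ on $\partial M'$, or $P_-\chi=0$ on $\partial M'$, then
$\langle B\chi,\chi\rangle=H|\chi|^2/2\geq0$. For such $\chi$ it follows that
\begin{equation}\label{est}
\|D\psi\|_{L^2}\leq\|\mathcal{D}\psi\|_{L^2}\qquad
\text{for }\psi=\chi\text{ and for }\psi=\psi_0+\chi.
\end{equation}

We claim that $\mathcal{S}$ has a nonzero parallel section. Exchanging the signs if
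necessary, assume $P_+\psi_0\not\equiv0$ on $\Sigma$. Let $\mathcal{C}$ be the space of
smooth compactly supported $\chi$ with $P_+\chi=0$ on $\partial M'$.

Suppose first that $\mathcal{D}\mathcal{C}$ is not dense in $L^2$, and take $\eta\neq0$
orthogonal to it. Then $\eta$ is a weak solution of $\mathcal{D}\eta=0$ with the adjoint
boundary condition $P_-\eta=0$. This local condition is elliptic, so $\eta$ is smooth
up to the boundary \cite{BB}. Choose compactly supported cutoff functions $\zeta_j$,
eventually equal to $1$ on every compact set, with $|d\zeta_j|\leq1/j$. By \eqref{est},
$\|D(\zeta_j\eta)\|_{L^2}\leq\|\eta\|_{L^2}/j$. So $\eta$ is parallel.

If $\mathcal{D}\mathcal{C}$ is dense, there are $\psi_j\in\psi_0+\mathcal{C}$ with
$\|\mathcal{D}\psi_j\|_{L^2}\rightarrow0$. Then $\|D\psi_j\|_{L^2}\rightarrow0$ by
\eqref{est}. Fix a compact collar $U$ of $\Sigma$. Since $P_+\psi_j=P_+\psi_0$ on
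$\Sigma$, the trace inequality bounds $\|\psi_j\|_{L^2(U)}$ away from zero for large
$j$. The sections $\psi_j/\|\psi_j\|_{L^2(U)}$ therefore have derivatives tending to
zero in $L^2$. By the Poincar\'e inequality applied to their norms, they are bounded in
$H^1$ on each compact set. A subsequence converges locally in $L^2$ to a parallel
section with norm $1$ in $L^2(U)$. This proves the claim.

Thus every point of $M$ has a neighborhood with a nonzero parallel spinor, and so
$Rc=0$. Regard $Rm$ as a $2$-form with values in $\operatorname{End}TM$. The Bianchi
identities now give $(d^D+\delta^D)Rm=0$. Attach an outer collar to $\Sigma$, extend the
metric smoothly over it, and extend the tensor $Rm$ by zero. Since $Rm=0$ on $\Sigma$,
the extension is Lipschitz and solves the same elliptic equation weakly. It is
therefore smooth. The operator $(d^D+\delta^D)^2$ has the principal part of a Laplacian,
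and the solution vanishes on an open set. By Aronszajn's unique continuation theorem
\cite{A}, it vanishes identically.
\end{proof}

The condition on the spinor cannot be omitted, even for spin manifolds whose boundary
is a round space form. The following examples are a compactly supported variant of
LeBrun's metrics of negative mass \cite{L}. Let $k>m\geq2$ be integers, and write the
round metric of $S^{2m-1}$ as $\theta^2+g_{FS}$, where $\theta$ is the Hopf connection
form. Choose a smooth concave function $y$ on $[1,\infty)$ with $y(1)=-1$,
$y'(1)=k-m$, and $y=0$ for large $x$. On $(1,\infty)\times S^{2m-1}/\mathbb{Z}_k$, with
$\mathbb{Z}_k$ acting along the Hopf fibers, put
\[
g=\frac{dx^2}{4\Phi}+\Phi\,\theta^2+x\,g_{FS},\qquad\Phi=x+x^{1-m}y.
\]
Since $y$ is nondecreasing, $\Phi>0$ for $x>1$. Also $\Phi(1)=0$ and $\Phi'(1)=k$, so $g$
extends smoothly to the line bundle $\mathcal{O}(-k)$ over $\mathbb{CP}^{m-1}$. Its
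scalar curvature is
\[
R=-4x^{1-m}\left(x^{m-1}\Phi-x^m\right)''=-4x^{1-m}y''\geq0,
\]
which is not identically zero. Where $y=0$, the metric is the flat cone
$\mathbb{C}^m/\mathbb{Z}_k$ with radius $\sqrt{x}$. For large $x_1$, the manifold
$\{x\leq x_1\}$ is thus nonflat, has $R\geq0$, and is flat near its strictly convex
boundary. It is spin when $k-m$ is even.

Two natural questions are not answered here. The first is whether the last assertion of
Theorem \ref{scal} holds when $\widetilde{M}$ is not spin. We do not know this even for
simply connected $\Sigma$. The positive mass theorem is now available in all dimensions
without a spin hypothesis \cite{BW}, but the gluing argument of \cite{HW} which brings it
into play requires $\phi$ to be an embedding. The second is whether finiteness of
$\pi_1(\Sigma)$ alone forces flatness in Theorem \ref{main}. For embedded $\phi$,
Theorem \ref{one} leaves only the case where $n$ is even and $\rho(K)$ is a nontrivial
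group acting freely on the sphere. The examples above show that in this case
nonnegative scalar curvature would not be enough.

\end{document}
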